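\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\lie}{\mathrm{Lie}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\C}{\mathbb C}
\newcommand{\sg}{\mathfrak S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Borel--Weil theorem for the $n$-ary Lie representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_{n,k}$ be the representation of the symmetric group on the multilinear part of the free Filippov $n$-algebra with $k$ brackets. Friedmann, Hanlon and Wachs ask for its irreducible multiplicities and find them for $k\le4$. We identify $\rho_{n,k}$ for all $n$ and $k$. Up to a sign twist, it is a space of polynomials that vanish to prescribed orders on the diagonals. It is also the top degree of a fractional parking space, and the space of sections of a line bundle on $\overline M_{0,N}$. Its stable limit is given by the sections of the Chow line bundle on the space of rational normal curves. Every multiplicity is the nullity of one explicit operator on a sum of weight spaces of $GL_k$. We also show that each shape at a fixed distance from the $(n-1)\times k$ rectangle occurs for large $k$, and we find the order of growth of its multiplicity.
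\end{abstract}

\maketitle

\section{Introduction}

The Lie representation $\lie_m$ of $\sg_m$ is defined by generators and relations, but it is usually studied through concrete models, such as the homology of the partition lattice or the logarithmic forms on a configuration space. Friedmann, Hanlon, Stanley and Wachs \cite{FHSW} introduced an $n$-ary version of $\lie_m$, again by generators and relations. In this paper we give concrete models for it.

We work over $\C$. Let $n\ge2$. A {\em Filippov $n$-algebra} \cite{Fi} is a vector space with an alternating $n$-linear bracket for which every map $[a_1,\dots,a_{n-1},\cdot\,]$ is a derivation of the bracket. For $k\ge1$, set
\[ p=n-1,\qquad m=pk+1,\qquad D=p\binom k2 . \]
The multilinear part of the free Filippov $n$-algebra on $m$ generators is spanned by words with $k$ brackets. It is an $\sg_m$-module, denoted $\rho_{n,k}$. We write $c_\lambda$ for the multiplicity of the Specht module $S^\lambda$ in $\rho_{n,k}$. The goal set by Friedmann, Hanlon and Wachs \cite{FHW} is to determine these numbers.

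Since $\rho_{2,k}=\lie_{k+1}$, the case $n=2$ is answered by the major index rule of Kraskiewicz and Weyman \cite{KW}. The case $k=2$ is answered by the following result.

\begin{theorem}[\cite{FHSW}]\label{k2}
For all $n\ge2$, $\rho_{n,2}\cong S^{2^{n-1}1}$.
\end{theorem}

The cases $k=3,4$ are settled in \cite{FHW}, the latter with the help of a computer. The main theorem of \cite{FHW} is the following; see \cite{MS} for another approach.

\begin{theorem}[Stabilization Theorem \cite{FHW}]\label{stab}
If $n\ge k$, the Young diagrams in $\rho_{n+1,k}$ are those of $\rho_{n,k}$ with one more row of length $k$.
\end{theorem}

Our results hold for all $n$ and $k$. For a rational function $f$ of variables $z_i$ and a set $S$ of indices, let $\ord_Sf$ be the order in $\epsilon$ of the function obtained by putting $z_i=z+\epsilon y_i$ for $i\in S$. This is the order of $f$ along the diagonal on which the $z_i$, $i\in S$, coincide. Set
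\[ v(s)=\sum_{i=0}^{s-1}\lfloor i/p\rfloor . \]
Let $\cQ_{n,k}$ be the space of homogeneous polynomials $Q(z_1,\dots,z_m)$ of degree $D=v(m-1)$ such that
\[ \ord_SQ\ge v(|S|-1)\qquad\text{for all nonempty }S\subseteq[m]. \]
The group $\sg_m$ acts by permuting the variables. Here is our main result.

\begin{theorem}[Realization Theorem]\label{main}
For all $n\ge2$ and $k\ge1$, as $\sg_m$-modules,
\[ \rho_{n,k}\otimes\sgn\ \cong\ \cQ_{n,k}. \]
\end{theorem}

The Realization Theorem has a combinatorial form and a geometric form. Write $x_S=\sum_{i\in S}x_i$. On the moduli space $\overline M_{0,m+1}$ of stable rational curves with markings $0,1,\dots,m$, let $\psi$ be the cotangent class at $0$, and let $\delta_S$ be the boundary divisor that separates $S\subset[m]$ from the other markings.

\begin{theorem}\label{forms}
The module $\rho_{n,k}\otimes\sgn$ is isomorphic to each of the following:
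\begin{enumerate}
\item the top degree component of the graded algebra
\[ \C[x_1,\dots,x_m]\Big/\Big(x_{[m]},\ \ x_S^{\lceil |S|(m-|S|)/p\rceil}:\ \emptyset\ne S\subsetneq[m]\Big), \]
whose top degree is $D$;
\item for $m\ge3$, the space $H^0\big(\overline M_{0,m+1},\ D\psi-\sum_Sv(|S|-1)\,\delta_S\big)$.
\end{enumerate}
\end{theorem}

For $n=2$, the algebra in (1) is the parking function algebra of Postnikov and Shapiro \cite{PS}, and (1) is a theorem of Berget and Rhoades \cite{BR}. Thus one passes from Lie algebras to Filippov $n$-algebras by giving each edge of the complete graph the weight $1/(n-1)$.

We turn to multiplicities. Let $V=\C^k$, and let $V_\gamma$ be the irreducible rational $GL(V)$-module of highest weight $\gamma\in\mathbb Z^k$. Call a weight $\nu$ {\em admissible} if
\begin{equation}\label{adm}
a\nu_1+(a-1)\nu_2+\dots+\nu_a\le a\qquad\text{for }1\le a\le k-1 .
\end{equation}
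Let $A_\gamma\subseteq V_\gamma$ be the sum of the weight spaces whose weights are admissible and satisfy $\sum_i(i-1)\nu_i=0$. Let $E=\sum_iE_{i,i+1}\in\mathfrak{gl}_k$ be the nilpotent Jordan block, and set
\[ c(\gamma)=\dim\ker(E:A_\gamma\to V_\gamma). \]

\begin{theorem}\label{mult}
Let $\lambda\vdash m$ have conjugate $\lambda^*$. If $\lambda$ has more than $k$ columns then $c_\lambda=0$. Otherwise
\[ c_\lambda=c(\lambda_1^*-p,\dots,\lambda_k^*-p). \]
\end{theorem}

The first assertion is in \cite{FHW}. The number $c(\gamma)$ does not involve $n$. So the modules $\rho_{n,k}$, for all $n$, are recorded by the single $GL(V)$-module
\[ \rho_{\infty,k}=\bigoplus_{\gamma_1+\dots+\gamma_k=1}c(\gamma)\,V_\gamma , \]
from which $\rho_{n,k}$ is read off by keeping the terms with $\gamma_k\ge1-n$. By Theorem~\ref{stab}, this module is finite dimensional. We can say what it is. Let $\mathcal R_k$ be the space of possibly reducible rational normal curves in $\mathbb P(V)$, and let $\mathcal H$ be the line bundle on $\mathcal R_k$ defined by the Chow form; see Section~\ref{curvesec} for the definitions.

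\begin{theorem}\label{rnc}
For all $k\ge2$, as $GL(V)$-modules,
\[ \rho_{\infty,k}\cong V^*\otimes{\det}^2\otimes H^0(\mathcal R_k,\mathcal H). \]
\end{theorem}

Table~\ref{tab} restates the decompositions of \cite{FHSW,FHW} in these terms.

\begin{table}[h]
\begin{tabular}{c|c|c}
$k$ & curves & highest weights in ${\det}^2\otimes H^0(\mathcal R_k,\mathcal H)$\\ \hline
$2$ & the line & $(1,1)$\\
$3$ & conics & $(2,0,0)$\\
$4$ & twisted cubics & $(1,1,0,0),\ (2,2,-1,-1),\ (3,0,0,-1)$
\end{tabular}
\medskip
\caption{Sections of the Chow line bundle for $k\le4$.}\label{tab}
\end{table}

Theorem~\ref{stab} fixes $k$ and lets $n$ grow. Our last result lets $k$ grow. Each partition of $m$ with at most $k$ columns has the form
\[ \lambda(k)=(k-\alpha_p,\dots,k-\alpha_1,\beta_1,\beta_2,\dots), \]
where $\alpha$ and $\beta$ are partitions, $\alpha$ has at most $p$ parts, and $|\beta|=|\alpha|+1$. Let $f^\beta=\dim S^\beta$.

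\begin{theorem}\label{asym}
Fix such $\alpha$ and $\beta$, and let $j=|\beta|$. There is an integer $r_\alpha\ge f^\alpha$, independent of $\beta$ and $n$, such that as $k\to\infty$,
\[ c_{\lambda(k)}=\frac{r_\alpha f^\beta}{j!\,(j-1)!}\,k^{j-1}+O(k^{j-2}). \]
In particular, $S^{\lambda(k)}$ occurs in $\rho_{n,k}$ for all large $k$.
\end{theorem}

\begin{remark}
Two ingredients of the proof of the Realization Theorem are known. The graded Lie superalgebra attached to a Filippov algebra is due to Cantarini and Kac \cite{CK}. The duality between Lie monomials and logarithmic forms is classical; see \cite{SV}. The general idea of describing a dual space by polynomials that vanish on diagonals goes back to Feigin and Stoyanovsky \cite{FS}. The new step is that the logarithmic forms attached to the Cantarini--Kac superalgebra factor as a fixed function times a polynomial.
\end{remark}

The paper is organized as follows. Section~\ref{logsec} reviews logarithmic functions and proves the Factorization Lemma, our main tool. The Realization Theorem is proved in Sections~\ref{part1} and~\ref{part2}. We deduce Theorems~\ref{forms} and~\ref{mult} in Section~\ref{parksec} and Theorem~\ref{rnc} in Section~\ref{curvesec}. In Section~\ref{fursec} we prove Theorem~\ref{asym} and say what remains open.

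\section{Logarithmic functions and graded Lie algebras}\label{logsec}

\subsection{Preliminaries on logarithmic functions}
Let $I$ be a set of size $M\ge1$, let $(X_i)_{i\in I}$ be elements of a Lie algebra $\mathfrak g$, and let $(u_i)_{i\in I}$ be variables. Define a rational function with values in the enveloping algebra of $\mathfrak g$ by
\[ \Omega=\sum\frac{X_{i_1}X_{i_2}\cdots X_{i_M}}{(u_{i_1}-u_{i_2})\cdots(u_{i_{M-1}}-u_{i_M})}, \]
where the sum is over all orderings $i_1,\dots,i_M$ of $I$.

Suppose $M\ge2$ and fix $c\in I$. Let $\Omega'$ be the same sum for the family indexed by $I\setminus\{c\}$. For $i\ne c$, let $\Omega_i$ be obtained from $\Omega'$ by replacing $X_i$ with $[X_c,X_i]$. Then
\begin{equation}\label{rec}
\Omega=\sum_{i\ne c}\frac{\Omega_i}{u_c-u_i},\qquad\qquad \sum_{i\ne c}\Omega_i=[X_c,\Omega'] .
\end{equation}
Indeed, as a function of $u_c$, the sum $\Omega$ vanishes at infinity and has simple poles. Its residue at $u_c=u_i$ comes from the orderings in which $c$ and $i$ are adjacent, and equals $\Omega_i$. The second equation holds because $\ad X_c$ is a derivation. By the first equation and induction, $\Omega$ takes values in $\mathfrak g$.

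For nonempty $S\subseteq I$, define the {\em excess} of a rational function $f$ by
\[ \exc_Sf=\ord_Sf+|S|-1 . \]
Note that $\exc_Sf=0$ if $|S|=1$ and $f\ne0$. Call $f\in\C[u_i,(u_i-u_l)^{-1}]$ {\em logarithmic} if it is homogeneous of degree $1-M$ and all its excesses are nonnegative. Let $\cO(I)$ be the space of logarithmic functions.

Now let the $X_i$ be free generators, and let $\lie(I)$ be the multilinear part of the free Lie algebra. A Lie monomial {\em has a bracket on} $S$ if one of its brackets, possibly the outermost one, encloses exactly the $X_i$ with $i\in S$. The next result is the classical duality; we include a proof of the form we need.

\begin{proposition}\label{dual}
The map $\theta\mapsto\theta(\Omega)$ is an isomorphism $\lie(I)^*\to\cO(I)$ that commutes with permutations of $I$. If $\exc_S\theta(\Omega)>0$, then $\theta$ vanishes on every monomial that has a bracket on $S$.
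\end{proposition}

\begin{proof}
A path has at most $|S|-1$ edges inside $S$, so $\theta(\Omega)\in\cO(I)$. Equivariance is clear. By (\ref{rec}), taking the residue at $u_c=u_i$ amounts to composing $\theta$ with the substitution $X_i\mapsto[X_c,X_i]$. So the value of $\theta$ on a monomial is an iterated residue of $\theta(\Omega)$, with one residue for each bracket, taken from the inside out. Hence the map is injective.

Let $f\in\cO(I)$ with $M\ge2$. Its poles are simple, so $f=R/\prod_{i<l}(u_i-u_l)$ for a polynomial $R$ of degree $\binom{M-1}2$. Let $g$ be the residue of $f$ at $u_c=u_i$. Setting $u_c=u_i$ cannot lower the order of $R$ along a diagonal, and it preserves the orders of the remaining factors of the denominator. Therefore
\begin{equation}\label{res}
\exc_{S\setminus\{c\}}g\ge\exc_Sf\ \text{ if }c,i\in S,\qquad \exc_Sg\ge\exc_Sf\ \text{ if }c,i\notin S .
\end{equation}
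Thus $g\in\cO(I\setminus\{c\})$. The condition $\exc_{I\setminus\{c\}}f\ge0$ shows that $R$ has degree at most $M-2$ in $u_c$. So $f$ vanishes at $u_c=\infty$ and is determined by its $M-1$ residues in $u_c$. By induction $\dim\cO(I)\le(M-1)!=\dim\lie(I)$, and the map is bijective.

Finally, suppose a monomial has a bracket on $S$, and take the $|S|-1$ residues inside that bracket first. They shrink $S$ to one element. If the excess was positive, it stays positive by (\ref{res}), so the resulting function is $0$.
\end{proof}

\subsection{The Factorization Lemma}
We write $f=O(u^e)$ when $f$ has degree at most $e$ as a rational function of $u$.

\begin{lemma}[Factorization Lemma]\label{fact}
Let $\mathfrak g=\bigoplus_{i\ge-1}\mathfrak g_i$ be a graded Lie algebra with $[\mathfrak g_i,\mathfrak g_l]=0$ whenever $i+l\ge p$. Let $X_i$ be homogeneous of degree $d_i$ for $i\in I$. Then
\begin{enumerate}
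\item $\ord_{\{a,b\}}\Omega\ge d_a+d_b-p$ for all distinct $a,b\in I$;
\item $\Omega=O(u_a^{\,e})$ for all $a\in I$, where $e=\sum_{i\ne a}d_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all $d_i\ge-1$, since otherwise $\Omega=0$. Both parts are proved by induction on $M$.

(1) Let $h=d_a+d_b-p$. If $M=2$ then $\Omega=[X_a,X_b]/(u_a-u_b)$, which is $0$ unless $h\le-1$. Let $M>2$ and choose $c\ne a,b$. By induction, $\Omega'$ and the $\Omega_i$ with $i\ne a,b$ have order at least $h$ along $u_a=u_b$. By the second equation of (\ref{rec}), so does $\Omega_a+\Omega_b$. Also by induction, $\Omega_b$ has order at least $h+d_c\ge h-1$. Hence
\[ \frac{\Omega_a}{u_c-u_a}+\frac{\Omega_b}{u_c-u_b}=\frac{\Omega_a+\Omega_b}{u_c-u_a}+\frac{(u_b-u_a)\,\Omega_b}{(u_c-u_a)(u_c-u_b)} \]
has order at least $h$. The first equation of (\ref{rec}) now gives the claim.

(2) The case $M=1$ is trivial. Let $M>1$ and choose $c\ne a$. By induction, $\Omega_i=O(u_a^{\,e})$ for $i\ne a$, and $\Omega_a=O(u_a^{\,e-d_c})$. Since $d_c\ge-1$, we get $\Omega_a/(u_c-u_a)=O(u_a^{\,e})$. Again the claim follows from (\ref{rec}).
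\end{proof}

\section{Proof of the Realization Theorem, Part 1: binary brackets}\label{part1}

In this section we express $\rho_{n,k}$ in terms of ordinary Lie monomials. In our graded Lie superalgebras, the parity of an element is its degree mod $2$.

Let $\mathfrak f$ be the free Lie superalgebra on generators $x_1,\dots,x_m$ of degree $-1$ and a generator $\mu$ of degree $p$. Let $K$ be the quotient of $\mathfrak f$ by the ideal generated by all brackets $[a,b]$ of homogeneous elements for which $\deg a+\deg b$ is at most $-2$ or at least $p$. Let $F$ be the free Filippov $n$-algebra on $x_1,\dots,x_m$. The following is a version of the correspondence in \cite{CK}.

\begin{lemma}\label{CKlem}
With the bracket $\{a_1,\dots,a_n\}=[\cdots[[\mu,a_1],a_2]\cdots,a_n]$, the space $K_{-1}$ is a Filippov $n$-algebra, and the homomorphism $\varphi:F\to K_{-1}$ fixing each $x_i$ is an isomorphism.
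\end{lemma}

\begin{proof}
The bracket is alternating because $K_{-1}$ is odd and $[K_{-1},K_{-1}]=0$. The map $\{a_1,\dots,a_p,\cdot\,\}$ is $\ad b$ for some $b\in K_0$. It is a derivation of the bracket because $[b,\mu]=0$. So $\varphi$ exists.

Consider the span of $\varphi(F)$ and the elements $[\cdots[\mu,a_1]\cdots,a_i]$, where $0\le i\le p$ and $a_1,\dots,a_i\in\varphi(F)$. It contains the generators of $K$. It is closed under bracketing with them, since $\mu$ commutes with all elements of nonnegative degree. So it equals $K$, and $\varphi$ is surjective.

For injectivity we use the Nijenhuis--Richardson Lie superalgebra \cite{NR}
\[ W=\bigoplus_{i\ge-1}W_i,\qquad W_i=\Hom(\Lambda^{i+1}F,F). \]
Its bracket is $[f,g]=f\circ g-(-1)^{il}g\circ f$ for $f\in W_i$ and $g\in W_l$, where $f\circ g$ is the signed sum of $f(g(\dots),\dots)$ over all shuffles of the arguments. In particular $[f,a]=f(a,\dots)$ for $a\in W_{-1}=F$. Let $L_{-1}=F$. For $0\le i\le p$, let $L_i\subseteq W_i$ be spanned by the maps $[a_1,\dots,a_{p-i},\cdot\,,\dots,\cdot\,]$. Thus $L_p$ is spanned by the bracket of $F$. We claim that
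\begin{equation}\label{LL}
[L_i,L_l]=0\qquad\text{if }i+l\ge p .
\end{equation}

If $i+l>p$, an element of $[L_i,L_l]$ is a sum of expressions with two brackets, each alternating in $i+l+1>n$ of its arguments. These vanish by Theorem~\ref{k2}, since the shape $2^{n-1}1$ has only $n$ rows. If $i+l=p$, we use induction on $l$. The case $l=0$ is the derivation property. For $l>0$, take $f\in L_{i+1}$, $g\in L_l$ and $a\in F$. Then
\[ 0=[[f,g],a]=[f,[g,a]]\pm[[f,a],g]. \]
The first term on the right vanishes by induction, and the elements $[f,a]$ span $L_i$. This proves (\ref{LL}).

So $L=\bigoplus L_i$ is closed under bracketing with $F$ and with $L_p$, and is therefore the subalgebra that they generate. By (\ref{LL}) there is a homomorphism $K\to L$ that fixes the $x_i$ and takes $\mu$ to the bracket of $F$. Its composition with $\varphi$ is the identity of $F$.
\end{proof}

Let $I$ index generators $X_1,\dots,X_m$ of degree $-1$ and $Y_1,\dots,Y_k$ of degree $p$ of an ordinary free Lie algebra. Call $S\subseteq I$ {\em forbidden} if $|S|\ge2$ and the sum of the degrees in $S$ is at most $-2$ or at least $p$. Let $J\subseteq\lie(I)$ be spanned by the monomials that have a bracket on a forbidden set.

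\begin{proposition}\label{reduce}
The $\sg_m$-module $(\rho_{n,k}\otimes\sgn)^*$ is isomorphic to the space of $\theta\in\lie(I)^*$ that vanish on $J$ and transform by $\sgn^p$ under permutations of the $Y_a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{CKlem}, $\rho_{n,k}$ is the component of $K$ that is linear in each $x_i$ and has degree $k$ in $\mu$. The free Lie superalgebra on a superspace $U$ is $\bigoplus_N\lie_N\otimes_{\sg_N}U^{\otimes N}$, where $\sg_N$ acts on $U^{\otimes N}$ with the usual signs. Hence the corresponding component of $\mathfrak f$ is the space of $\sg_k$-coinvariants of $\lie(I)\otimes\sgn_m\otimes\sgn_k^{\,p}$. Monomials correspond to monomials up to sign, so the defining ideal of $K$ meets this component in the image of $J$. Now dualize.
\end{proof}

\section{Proof of the Realization Theorem, Part 2: factorization}\label{part2}

We first record three properties of $v$:
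\begin{gather}
v(s)=\sum_{a\ge1}\max(s-pa,0)=\max_{a\ge0}\Big(as-p\tbinom{a+1}2\Big),\label{v1}\\
v(pk-s)=D-(k-1)s+v(s)\qquad(0\le s\le pk),\label{v2}\\
v(s)\ge s(s-p)/2p.\label{v3}
\end{gather}
For (\ref{v1}), count the $i<s$ with $i\ge pa$. When $s\le pk$, the maximum is attained at some $a\le k-1$. Equation (\ref{v2}) follows from $\lfloor(pk-1-i)/p\rfloor=k-1-\lfloor i/p\rfloor$. For (\ref{v3}), use convexity and the formula $v(s)=\sum_l\binom{s_l}2$, where $s_l$ is the number of $i\in\{0,\dots,s-1\}$ in the residue class $l$ mod $p$.

Keep $I$ and $J$ from Section~\ref{part1}. Attach the variable $z_i$ to $X_i$ and the variable $w_a$ to $Y_a$, and set
\[ G=\frac{\prod_{1\le a<b\le k}(w_a-w_b)^p}{\prod_{i=1}^m\prod_{a=1}^k(z_i-w_a)} . \]

\begin{lemma}\label{QG}
If $\theta\in\lie(I)^*$ vanishes on $J$, then $\theta(\Omega)=QG$ for a polynomial $Q$ in $z_1,\dots,z_m$ alone.
\end{lemma}

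\begin{proof}
Let $\mathfrak g$ be the quotient of the free Lie algebra on the $X_i$ and $Y_a$ by the ideal generated by the brackets of degree at most $-2$ or at least $p$. Its multilinear part is $\lie(I)/J$, and the Factorization Lemma applies to it.

The function $\theta(\Omega)$ has at most simple poles, all on the diagonals. It has no pole on $z_i=z_l$, by (\ref{rec}) and the relation $[X_i,X_l]=0$. It vanishes to order at least $p$ on $w_a=w_b$, by Lemma~\ref{fact}(1). Hence $Q=\theta(\Omega)/G$ is a polynomial.

The degrees of the generators other than $Y_a$ add up to $p(k-1)-m$. This is also the degree of $G$ in $w_a$. By Lemma~\ref{fact}(2), $Q=O(w_a^0)$. So $Q$ does not depend on $w_a$.
\end{proof}

\begin{lemma}\label{conv}
Let $Q\in\C[z_1,\dots,z_m]$. Then $QG$ is logarithmic if and only if $Q\in\cQ_{n,k}$. In that case $\exc_S(QG)>0$ for every forbidden set $S$.
\end{lemma}

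\begin{proof}
Since $G$ has degree $D-mk$ and $2D=(m-1)(k-1)$, the product $QG$ is homogeneous of degree $1-m-k$ exactly when $Q$ is homogeneous of degree $D$.

Let $S$ consist of $r$ of the variables $w_a$ and a set $S_0$ of $s$ of the variables $z_i$. If $s=0$, the excess is at least $p\binom r2+r-1$, which is nonnegative, and positive for $r\ge2$. If $s\ge1$ then
\[ \exc_S(QG)=\ord_{S_0}Q-b(r),\qquad\text{where } b(r)=(r-1)(s-1)-p\tbinom r2 . \]
We have $b(0)\le0=b(1)$. By (\ref{v1}), the maximum of $b(r)$ over $r\ge0$ is $v(s-1)$, and it is attained at some $r\le k$. This proves the first assertion.

For the second, note that $b(r+1)-b(r)=s-1-pr$, and that the degrees in $S$ add up to $pr-s$. If $pr-s\le-2$ then $b(r)<b(r+1)$. If $pr-s\ge p$ then $b(r)<b(r-1)$. In both cases $b(r)<v(s-1)\le\ord_{S_0}Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\theta$ vanishes on $J$, then $\theta(\Omega)=QG$ with $Q\in\cQ_{n,k}$, by Lemmas~\ref{QG} and~\ref{conv}. Conversely, let $Q\in\cQ_{n,k}$. By Lemma~\ref{conv} and Proposition~\ref{dual}, we have $QG=\theta(\Omega)$ for a unique $\theta$, and this $\theta$ vanishes on $J$. The function $G$ is symmetric in the $z_i$ and transforms by $\sgn^p$ in the $w_a$. Hence $\cQ_{n,k}$ is isomorphic to the space in Proposition~\ref{reduce}. The theorem follows because $\sg_m$-modules are self-dual.
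\end{proof}

\section{Parking spaces and multiplicities}\label{parksec}

We will use the following description of $\cQ_{n,k}$ by monomials.

\begin{lemma}\label{mono}
A homogeneous polynomial $Q$ of degree $D$ lies in $\cQ_{n,k}$ if and only if it is translation invariant and each of its monomials $z_1^{e_1}\cdots z_m^{e_m}$ satisfies
\begin{equation}\label{monoeq}
\sum_{i\in S}e_i\ge v(|S|-1)\qquad\text{for all nonempty }S\subseteq[m].
\end{equation}
\end{lemma}

\begin{proof}
The condition $\ord_{[m]}Q\ge D$ says that $Q$ is unchanged when the same constant is added to all variables. For such $Q$, we may put $z=0$ in the definition of $\ord_SQ$.
\end{proof}

\subsection{Proof of Theorem~\ref{forms}}
We need one result of Postnikov and Shapiro.

\begin{proposition}[{\cite[Lemma 5.1 and Theorem 5.2]{PS}}]\label{PSprop}
Let $r_1\ge\dots\ge r_u\ge1$ be integers. The quotient of $\C[x_1,\dots,x_u]$ by the powers $x_T^{|T|\,r_{|T|}}$, $\emptyset\ne T\subseteq[u]$, is spanned by the monomials that are divisible by none of the products $\prod_{i\in T}x_i^{r_{|T|}}$.
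\end{proposition}

The $i$th largest exponent of such a monomial is less than $r_i$. So the quotient vanishes in degrees above $\sum_i(r_i-1)$.

\begin{proof}[Proof of (1)]
Let $\mathcal J$ be the ideal in (1), and let $x_i$ act on polynomials as $\partial/\partial z_i$. The degree $D$ part of the quotient is dual to the space of $Q$ of degree $D$ that are killed by $\mathcal J$. We show that this space is $\cQ_{n,k}$.

Let $Q\in\cQ_{n,k}$. It is translation invariant, so it is killed by $x_{[m]}$. Let $S$ have size $s$, where $0<s<m$. Write $Q$ in terms of differences of variables within $S$, differences within the complement of $S$, and one difference $t$ between the two sets. Then $x_S$ acts as $\pm\partial/\partial t$. Every monomial has degree at least $v(s-1)$ in the first group and at least $v(m-s-1)$ in the second. By (\ref{v2}) and (\ref{v3}),
\[ \deg_tQ\le(k-1)s-v(s)-v(s-1)<ks-\frac{s(s-1)}p=\frac{s(m-s)}p . \]
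So $\mathcal J$ kills $Q$.

Conversely, let $U\subsetneq[m]$ have size $u$. Put $r_i=\lceil(m-i)/p\rceil=k-\lfloor(i-1)/p\rfloor$. Then $\mathcal J$ contains $x_T^{|T|\,r_{|T|}}$ for all nonempty $T\subseteq U$. By Proposition~\ref{PSprop}, it contains every monomial in the variables indexed by $U$ whose degree exceeds
\[ \sum_{i=1}^u(r_i-1)=(k-1)u-v(u)=D-v(m-u-1). \]
Hence a polynomial of degree $D$ killed by $\mathcal J$ satisfies (\ref{monoeq}) for $S=[m]\setminus U$. It lies in $\cQ_{n,k}$ by Lemma~\ref{mono}.

The case $u=m-1$ shows that the quotient vanishes above degree $D$. It is nonzero in degree $D$, since $\cQ_{n,k}$ contains the product of $p$ Vandermonde determinants in disjoint sets of $k$ variables.
\end{proof}

\begin{proof}[Proof of (2)]
By Kapranov's theorem \cite{Ka}, $\overline M_{0,m+1}$ is the iterated blow-up of $\mathbb P(\C^m/\C(1,\dots,1))$ along the diagonals indexed by the sets $S$ with $3\le|S|\le m-1$. The exceptional divisors are the $\delta_S$, and $\psi$ is the pullback of the hyperplane class. The order of a form along $\delta_S$ is $\ord_S$, and $v(1)=0$. So the space in (2) is $\cQ_{n,k}$.
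\end{proof}

\subsection{Proof of Theorem~\ref{mult}}
Identify $V$ with the space of polynomials having basis $1,z,\dots,z^{k-1}$. By (\ref{monoeq}) with $|S|=m-1$, each $Q\in\cQ_{n,k}$ has degree at most $k-1$ in each variable. Thus $\cQ_{n,k}\subseteq V^{\otimes m}$. A monomial is a weight vector for $GL(V)$. Define its {\em shifted weight} $\nu$ by letting $p+\nu_i$ be the number of exponents equal to $i-1$.

By (\ref{v1}), condition (\ref{monoeq}) says that
\begin{equation}\label{leg}
\sum_{i\in S}(a-e_i)\le a+p\tbinom{a+1}2\qquad\text{for all }S\text{ and all }0\le a\le k-1 .
\end{equation}
The left side is largest for $S=\{i:e_i<a\}$, where it equals $\sum_{i\le a}(a+1-i)(p+\nu_i)$. So (\ref{leg}) says exactly that $\nu$ is admissible. The monomial has degree $D$ exactly when $\sum_i(i-1)\nu_i=0$. Translation invariance says that $Q$ is killed by $d/dz=\sum_ii\,E_{i,i+1}\in\mathfrak{gl}(V)$.

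By Schur--Weyl duality, $V^{\otimes m}\otimes\det^{-p}=\bigoplus_\lambda V_\gamma\otimes S^{\lambda^*}$, where $\lambda$ runs over the partitions of $m$ with at most $k$ columns and $\gamma_i=\lambda_i^*-p$. By Lemma~\ref{mono}, the multiplicity of $S^{\lambda^*}$ in $\cQ_{n,k}$ is the nullity of $d/dz$ on $A_\gamma$. A diagonal matrix conjugates $d/dz$ to $E$ and preserves $A_\gamma$, so this nullity is $c(\gamma)$. By Theorem~\ref{main} it equals $c_\lambda$. \qed

\section{The stable limit and rational normal curves}\label{curvesec}

\subsection{An action of $\sg_{m+1}$}
The group $SL_2$ acts on $V$ as on binary forms of degree $k-1$. View $V^{\otimes(m+1)}$ as a space of polynomials in $z_0,z_1,\dots,z_m$. Let $\widetilde\cQ_{n,k}$ be the space of $SL_2$-invariants all of whose monomials have admissible shifted weight. It is an $\sg_{m+1}$-module. For $n=2$, the next result recovers the known extension of $\lie_m$ to $\sg_{m+1}$ \cite{RW}. Extensions for general $n$ were considered in an early arXiv version of \cite{FHSW}.

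\begin{proposition}\label{cyc}
Taking the coefficient of $z_0^{k-1}$ gives an $\sg_m$-module isomorphism $\widetilde\cQ_{n,k}\to\cQ_{n,k}$.
\end{proposition}

\begin{proof}
An invariant $\widetilde Q$ has degree $(m+1)(k-1)/2=D+k-1$. By highest weight theory, taking its coefficient $Q$ of $z_0^{k-1}$ is a bijection onto the translation invariant elements of $V^{\otimes m}$ of degree $D$. As above, $\widetilde Q\in\widetilde\cQ_{n,k}$ if and only if its monomials satisfy (\ref{leg}) for all $S\subseteq\{0,\dots,m\}$. In that case $Q\in\cQ_{n,k}$.

Conversely, let $Q\in\cQ_{n,k}$. Up to scalars, the other coefficients of $\widetilde Q$ are obtained from $Q$ by powers of $\sum_i(z_i^2\,\partial/\partial z_i-(k-1)z_i)$. This operator does not lower orders along diagonals. So the monomials of $\widetilde Q$ satisfy (\ref{monoeq}) for $S\subseteq[m]$.

Now let $0\in S$ and $s=|S|\le m$. By invariance under $z\mapsto-1/z$, the set of monomials of $\widetilde Q$ is closed under $e_i\mapsto k-1-e_i$. Hence $\sum_{i\notin S}(k-1-e_i)\ge v(m-s)$. By (\ref{v2}),
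\[ \sum_{i\in S}e_i\ge D-(k-1)(m-s)+v(m-s)=v(s-1), \]
which gives (\ref{leg}). For $S=\{0,\dots,m\}$, inequality (\ref{leg}) follows from $am-p\binom{a+1}2\le D+a\le D+k-1$.
\end{proof}

For $\gamma$ with $\sum\gamma_i=2$, let $\tilde c(\gamma)$ be the dimension of the space of $SL_2$-invariants in $V_\gamma$ that involve only admissible weights. By Schur--Weyl duality, these numbers are the multiplicities in $\widetilde\cQ_{n,k}$. Taking $n$ large, Proposition~\ref{cyc} and the branching rule show that $c(\gamma)$ is the sum of $\tilde c(\gamma')$ over the dominant $\gamma'$ obtained by adding $1$ to an entry of $\gamma$. By Pieri's rule,
\begin{equation}\label{pieri}
\rho_{\infty,k}\cong V^*\otimes\bigoplus_\gamma\tilde c(\gamma)\,V_\gamma .
\end{equation}

\subsection{Proof of Theorem~\ref{rnc}}
Let $d=k-1$, and let $\mathbb P(V)$ be the space of lines in $V$. The Kontsevich space $\overline M_{0,0}(\mathbb P(V),d)$ is a normal irreducible variety. The maps with reducible domain form a union of irreducible divisors $\Delta_a=\Delta_{d-a}$, $0<a<d$, where a general point of $\Delta_a$ has two components, of degrees $a$ and $d-a$; see \cite{FP}. Define $\mathcal R_k$ to be the open set of maps whose image spans $\mathbb P(V)$. The Chow form of the image gives a morphism $\mathcal R_k\to\mathbb P(V_{(d,d,0,\dots,0)})$; see \cite{GKZ} for Chow forms. Define $\mathcal H$ to be the pullback of $\cO(1)$. A section of $\mathcal H$ is thus a function $\sigma(C,\omega)$ of a curve $C$ and a Chow form $\omega$ of $C$, linear in $\omega$.

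The complement of the $\Delta_a$ in $\mathcal R_k$ is the $GL(V)$-orbit of the curve $C_0$ given by $t\mapsto(1,t,\dots,t^d)$. The stabilizer of $C_0$ is generated by the scalars and a copy of $SL_2$ or $PSL_2$. The Chow form of $C_0$ is the resultant $\Res$ of two polynomials of degree $d$. The formula $\Phi(g)=\sigma(gC_0,g\,\Res)$ identifies the sections over this orbit with the regular functions on $GL(V)$ that are homogeneous of degree $2d$ and right $SL_2$-invariant. By the Peter--Weyl theorem, these form the module
\[ \bigoplus_{\kappa_1+\dots+\kappa_k=2d}V_\kappa^*\otimes V_\kappa^{SL_2}, \]
where $\phi\otimes x$ is the function $\phi(gx)$. Therefore $H^0(\mathcal R_k,\mathcal H)=\bigoplus_\kappa V_\kappa^*\otimes N_\kappa$ for some subspaces $N_\kappa\subseteq V_\kappa^{SL_2}$. By normality, $N_\kappa$ is defined by the absence of poles along the $\Delta_a$.

Let $\tau_a(\epsilon)=\mathrm{diag}(\epsilon^a,\epsilon^{a-1},\dots,\epsilon,1,\dots,1)$. As $\epsilon\to0$, the curve $\tau_a(\epsilon)C_0$ tends to the union $C_a$ of the curves
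\[ (1,t,\dots,t^a,0,\dots,0)\qquad\text{and}\qquad(0,\dots,0,1,t,\dots,t^{d-a}). \]
The orbit of $C_a$ is dense in $\Delta_a$. The lowest term in $\epsilon$ of $\tau_a(\epsilon)\Res$ is a Chow form of $C_a$, so it is a product of two resultants. The resultant in degree $a$ is isobaric of weight $a^2$, and the other one is fixed by $\tau_a$. Hence $\epsilon^{-a^2}\tau_a(\epsilon)\Res$ has a nonzero limit.

It follows that $\phi\otimes x$ has no pole along $\Delta_a$ if and only if $\epsilon^{-a^2}\phi(g\,\tau_a(\epsilon)x)$ stays bounded for general $g$. So $x\in N_\kappa$ if and only if every weight $\eta$ occurring in $x$ satisfies
\begin{equation}\label{eta}
a\eta_1+(a-1)\eta_2+\dots+\eta_a\ge a^2\qquad\text{for }0<a<d .
\end{equation}
For $a=d$, equality holds automatically, because invariance gives $\sum_i(i-1)\eta_i=d^2$.

Let $V_\gamma=V_\kappa^*\otimes\det^2$. It is obtained from $V_\kappa$ by twisting with the inverse transpose and multiplying by $\det^2$. The twist carries the $SL_2$ that fixes $C_0$ to the $SL_2$ acting on binary forms. A weight $\eta$ becomes $\nu$ with $\nu_i=2-\eta_i$, and (\ref{eta}) becomes (\ref{adm}). Therefore $\dim N_\kappa=\tilde c(\gamma)$, and the theorem follows from (\ref{pieri}). \qed

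\begin{example}
The coefficients of the Chow form are themselves sections of $\mathcal H$. By Theorem~\ref{rnc}, they produce the highest weight $(2,\dots,2,3-k,2-k)$ in $\rho_{\infty,k}$. For $k=4$ this is the constituent $S^{32^3}$ of $\rho_{3,4}$, which was found in \cite{FHW} from a computed dimension. Here it comes from the resultant of two binary cubics.
\end{example}

\section{Large $k$ and further considerations}\label{fursec}

\subsection{Proof of Theorem~\ref{asym}}
Let $P$ be a vector space with basis $t_1,\dots,t_p$. In the free Filippov $n$-algebra on $t_1,\dots,t_p,y_1,\dots,y_j$, let $B_j$ be the part that is linear in each $y_i$, and let $B_j(k)$ be its part with $k$ brackets. Let $\partial_i$ be the substitution $y_i\mapsto[t_1,\dots,t_p,y_i]$. This makes $B_j$ a graded module over $R=\C[\partial_1,\dots,\partial_j]$. The action of $R$ commutes with $SL(P)$ and is compatible with $\sg_j$.

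The module $B_j$ is finitely generated. Indeed, in a nonzero monomial every bracket involves some $y_i$, because $\Lambda^nP=0$. A bracket in which only one entry $b$ involves the $y_i$ is $\pm[t_1,\dots,t_p,b]$. By the derivation property, it can be replaced by the sum of the $\partial_i$ over the $y_i$ in $b$. At most $j-1$ brackets remain. In particular $\dim B_j(k)=O(k^{j-1})$, and $B_0(k)=0$.

Let $B^\alpha=\Hom_{SL(P)}(S_\alpha(P^*),B_j)$, where $S_\alpha$ is the Schur functor, and let $r_\alpha$ be its rank over $R$. Then
\[ \dim B^\alpha(k)=\frac{r_\alpha}{(j-1)!}\,k^{j-1}+O(k^{j-2}). \]
Let $\pi\in\sg_j$. An equivariant finite free resolution shows that the generating function of the traces of $\pi$ on the $B^\alpha(k)$ is a polynomial divided by $\det(1-q\pi\,|\,\C^j)$. If $\pi\ne1$, its poles have order less than $j$, so these traces are $O(k^{j-2})$. Hence the multiplicity of $S^\beta$ in $B^\alpha(k)$ is given by the right side of the formula in Theorem~\ref{asym}.

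On the other hand, let $\kappa=(k-\alpha_p,\dots,k-\alpha_1)$. By Schur--Weyl duality, the same multiplicity equals $\sum_\lambda c_\lambda\,c^\lambda_{\kappa\beta}$, where the $c^\lambda_{\kappa\beta}$ are Littlewood--Richardson coefficients. The term $\lambda=\lambda(k)$ has coefficient $1$. Every other $\lambda$ that contributes has $i<j$ cells below row $p$, so that $c_\lambda\le\dim B_i(k)=O(k^{j-2})$. The number of these $\lambda$ and their coefficients are bounded independently of $k$. This proves the asymptotic formula. By Theorem~\ref{mult}, $c_{\lambda(k)}$ does not depend on $n$, so neither does $r_\alpha$.

It remains to show that $r_\alpha\ge f^\alpha$. Functions of $t_1,\dots,t_p,u$ form a Filippov $n$-algebra under the Jacobian determinant \cite{Fi2}. Evaluate $B_j$ there by
\[ y_i\mapsto\exp\Big(a_iu+\sum_lb_{il}t_l\Big). \]
Each element becomes $y_1\cdots y_j$ times a polynomial in the $a_i$ and $b_{il}$, and $\partial_i$ becomes multiplication by $a_i$. Put $[y,y']_l=[t_1,\dots,\hat t_l,\dots,t_p,y,y']$. The element $[\cdots[[y_1,y_2]_{l_2},y_3]_{l_3}\cdots,y_j]_{l_j}$ gives the polynomial $\pm\prod_{i=2}^j\xi_{i,l_i}$, where
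\[ \xi_{il}=a_i(b_{1l}+\dots+b_{i-1,l})-(a_1+\dots+a_{i-1})\,b_{il}. \]
The $\xi_{il}$ are algebraically independent over $\C(a_1,\dots,a_j)$. So these $p^{j-1}$ elements are linearly independent over $R$. As an $SL(P)$-module, their span is $(P^*)^{\otimes(j-1)}$, which contains $f^\alpha$ copies of $S_\alpha(P^*)$. \qed

\subsection{What remains open}
Theorem~\ref{mult} determines every $c_\lambda$, but as the nullity of a matrix. It is not a counting rule like that of Kraskiewicz and Weyman, and we do not have such a rule for $n\ge3$. Dropping the admissibility conditions gives an upper bound in closed form: $c_\lambda$ is at most the coefficient of $q^D$ in $(1-q)\,s_{\lambda^*}(1,q,\dots,q^{k-1})$.

We also do not know the constants $r_\alpha$ in general. When $\alpha$ has one row we may take $n=2$, and Lazard elimination gives $r_\alpha=|\alpha|!$. Finding the remaining $r_\alpha$ would give the leading term of $c_{\lambda(k)}$ explicitly for all $\alpha$, $\beta$ and $n$.

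\end{document}
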